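\documentclass[a4paper,amsmath,amssymb,prl,twocolumn]{revtex4}

\begin{document}

\title{Crystalline order, remelting and anomalous diffusion in a finite energy lattice glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the finite energy Biroli--M\'ezard model with $c=3$ on the cubic lattice has true long ranged order, a question that simulation had left open. At low temperature there are exactly twelve crystal phases. They occupy the window $0<\mu<9V_0$, up to corrections of order $T$, with a fluid on either side. We obtain the defect densities and prove that the diffusion constant is non-monotonic in density and in temperature. At density $2/3$ its activation energy is exactly $9V_0/2$. The results extend to $c=d$ in all higher dimensions $d$.
\end{abstract}

\maketitle

Dense liquids and colloids may lose their mobility by crystallizing, or by becoming arrested in a disordered state. Lattice models are among the simplest systems in which the two possibilities can be compared. In the kinetic models of Kob and Andersen \cite{ka} the equilibrium state is trivial, and a good deal is known rigorously about diffusion \cite{tb,bt}. In the Hamiltonian model of Biroli and M\'ezard (BM) \cite{bm} a particle may have at most $c$ occupied neighbors. Here the equilibrium state is itself a problem, which has mostly been approached by simulation or on the Bethe lattice \cite{rivoire}.

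McCullagh, Cellai, Lawlor and Dawson \cite{mcld} replaced the BM constraint by an energy $V_0$ for each excess neighbor. Their simulations for $c=3$ showed a layered phase near density $\rho=2/3$, which remelts on compression, and a peak of diffusivity in the dense fluid. They could not establish that the layered phase has long ranged order, and they asked whether its order parameter is a Fourier component of the density or the density of defects. The model was later used as the basis of a model of glasses \cite{cellai}. General crystallization theorems now exist for hard-core particles \cite{jl,he} and maximal hard-core models \cite{bhw}, but to our knowledge none has been applied to this many-body repulsion.

In this paper we answer both questions at low temperature, determine the number of phases, and prove the diffusion anomaly with matching upper and lower bounds. All of the estimates are uniform in $V_0$. This matters because freezing and remelting occur where the energy is highly degenerate, so that an expansion in $e^{-\beta V_0}$ does not reach them. The equilibrium results include the original BM model.

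We work on $\mathbb Z^d$, $d\ge2$, with $c=d$; the case of Ref.~\cite{mcld} is $d=3$. Let $n_x\in\{0,1\}$ be the occupation of site $x$ and $N_x$ the number of its occupied nearest neighbors. The energy is
\begin{equation}
H=V_0\sum_x n_x\,(N_x-d)^+ ,
\end{equation}
where $s^\pm=\max(\pm s,0)$. We set $\beta=1/T$, let $\mu$ be the chemical potential, and define
\begin{equation}
a=\beta\mu,\quad b=\beta(3dV_0-\mu),\quad \Delta=\min(a,b).
\end{equation}
The BM model is the case $b=\infty$. A state means an infinite volume Gibbs state. Unless stated otherwise, the constants $C$, and those implicit in $O(\cdot)$, depend only on $d$. We write $A\asymp B$ when $A/B$ lies between two such positive constants. Distances and connectedness refer to the maximum norm, and $Q_r(x)$ is the cube of radius $r$ about $x$.

We begin with the phase diagram. For a sign vector $\sigma\in\{\pm1\}^d$ we call a set of sites with a fixed value of $\sigma\cdot x$ a \emph{level}. A \emph{perfect crystal} $\omega$ has every third level empty and all other levels full, as seen in simulation \cite{mcld,cellai}. There are $q=3\cdot2^{d-1}$ perfect crystals, twelve for $d=3$, and all are related by lattice symmetries. Put $K=2d(d+1)$. Our first two results are the following.

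\textbf{(I)} \emph{There is $\Delta_0=\Delta_0(d)$ such that for $\Delta\ge\Delta_0$, including $b=\infty$, each perfect crystal $\omega$ gives a periodic state $P_\omega$ with exponentially decaying truncated correlations, and}
\begin{equation}
P_\omega(n_x\ne\omega_x)=O(e^{-4\Delta/3})+
\begin{cases} e^{-a},&\omega_x=1,\\ e^{-b},&\omega_x=0.\end{cases}
\label{defects}
\end{equation}
\emph{Every periodic state is a mixture of these $q$ states.}

\textbf{(II)} \emph{The state is unique if $\Delta<-\ln(K-1)$, or if $\beta V_0<2/[d(2d+1)]$. At any temperature, a translation invariant state with $\rho<1/(2K)$ or $1-\rho<1/(2K)$ is the unique state.}

The ordered region of the $(\mu,T)$ plane is therefore bounded, and at low temperature its edges lie within $O(T)$ of $\mu=0$ and $\mu=3dV_0$. On the cubic lattice the system is a fluid at all temperatures when $\rho<1/48$ or $\rho>47/48$.

Both results start from a rewriting of the energy. Let
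\begin{equation}
g_x=2d-N_x-d\,n_x .
\end{equation}
At an occupied site $g_x=d-N_x$. At an empty site $g_x$ is the number of empty neighbors, which is non-negative. Hence $H=V_0\sum g_x^-$. Adding a particle lowers $\sum g_x$ by $3d$, so that, up to a constant,
\begin{equation}
\beta\Big(H-\mu\sum_x n_x\Big)=\sum_x\varepsilon_x,\qquad
\varepsilon_x=\frac{a\,g_x^++b\,g_x^-}{3d}.
\label{local}
\end{equation}
This is a local, finite energy form of the double counting that Elkies used for packings of bounded degree \cite{elkies}. For $\Delta>0$ we have $\varepsilon_x\ge\Delta|g_x|/(3d)$.

We first prove (II). Since $a+b\ge0$, Eq.~(\ref{local}) shows that adding a particle changes $\sum\varepsilon_x$ by an amount between $-a$ and $b$. The conditional odds that a site is occupied thus lie between $e^{-b}$ and $e^a$. They depend only on the $K$ other sites within two lattice steps. Dobrushin's criterion \cite{dobrushin,fv} gives uniqueness if the largest changes in the conditional probability, caused by altering one other site at a time, have a sum below one. That sum is at most $Ke^\Delta/(1+e^\Delta)$, which gives the first condition.

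For the second, note that $n_x$ enters $2d+1$ of the terms $g_y^-$, and each of these involves $2d$ other sites. The mixed second difference of $g_y^-$ in two distinct sites is at most one in modulus, since at least one of the two has coefficient $-1$ in $g_y$. A probability changes by at most a quarter of the change in its log odds. The Dobrushin sum is therefore at most $\beta V_0\,d(2d+1)/2$.

Finally, the odds equal $e^a$ when the $K$ surrounding sites are empty, and $e^{-b}$ when they are full. In a translation invariant state it follows that
\begin{equation}
\begin{split}
e^a\,[1-(K+1)\rho]&\le\rho\le e^a,\\
e^b\,[1-(K+1)(1-\rho)]&\le1-\rho\le e^b .
\end{split}
\label{fluid}
\end{equation}
Either density condition in (II) now implies $e^\Delta<1/(K-1)$, and (II) is proved.

The proof of (I) needs two geometrical facts. The first is that \emph{$g$ vanishes identically only for the perfect crystals}. In coding theory the empty sites of such a configuration form a completely regular code. Related classifications are given by Mogilnykh and Vasil'eva \cite{mv}, and we claim no priority for this fact, which has a short direct proof.

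If $g\equiv0$, no two empty sites are neighbors and each particle has exactly $d$ empty neighbors. Let $S(x)$ be the set of unit vectors pointing from a particle $x$ to empty sites. If $x$ and $y$ are neighboring particles, then $x+u$ and $y+u$ cannot both be empty. So $S(x)$ and $S(y)$ are disjoint, and by counting they are complementary. Fix a particle $x$ and let $U$ be the complement of $S(x)$. For $u\in U$ we have $S(x+u)=U$, and since $x$ is occupied, $-u\notin U$. Thus $U=\{\sigma_1e_1,\dots,\sigma_de_d\}$ for some $\sigma$, and $S(x)=-U$.

Applying the rule again gives $S(x+u-u')=-U$ for $u,u'\in U$. The differences $u-u'$ generate the level through the origin. Hence the levels $\ell=\sigma\cdot x$ and $\ell+1$ are full, and the levels $\ell-1$ and $\ell+2$ are empty. This forces level $\ell+3$ to be full with $S=-U$, and level $\ell-2$ to be full with $S=U$. The argument then repeats in both directions. Conversely, it is immediate that $g\equiv0$ in a perfect crystal.

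The second fact identifies the lowest excitations. Call a site \emph{wrong} if $n_x\ne\omega_x$. By Eq.~(\ref{local}), a single vacancy in $\omega$ costs $a$ and a single interstitial costs $b$. We claim that \emph{any finite set of two or more wrong sites has}
\begin{equation}
\sum_x|g_x|\ge4d,\qquad\text{and so}\qquad\sum_x\varepsilon_x\ge\tfrac43\Delta .
\label{gap}
\end{equation}
With $f=\omega-n$ we have $g_x=d\,f_x+\sum_{y\sim x}f_y$, the sum being over nearest neighbors. The sums $\bar f_\ell$ and $\bar g_\ell$ over level $\ell$ therefore obey $\bar g_\ell=d(\bar f_{\ell-1}+\bar f_\ell+\bar f_{\ell+1})$. Telescoping in either direction gives
\begin{equation}
d\,\bar f_\ell=\sum_{j\ge0}\big(\bar g_{\ell\pm(3j+1)}-\bar g_{\ell\pm(3j+2)}\big).
\end{equation}
Adding the two versions yields $2d|\bar f_\ell|\le\sum|g_x|$. As $\omega$ is constant on a level, $|\bar f_\ell|$ is the number of wrong sites there. This proves (\ref{gap}) if some level contains two of them.

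Otherwise the highest and lowest levels containing a wrong site are different. Let $x$ be the wrong site on the highest, $\ell$. Level $\ell+1$ contributes $d$ to $\sum|g_x|$. If level $\ell-1$ has no wrong site, then $|g_x|=d$. If it has one, then $|g_x|\ge d-1$, and at least $d-1$ other sites of level $\ell$ have $|g|=1$. In both cases level $\ell$ contributes at least $d$. The lowest level and the one below it contribute a further $2d$, which proves (\ref{gap}).

We can now use the contour method of Pirogov and Sinai \cite{ps}, in the form due to Zahradn\'\i k \cite{zahradnik,bi,fv}; for infinite interactions see also Ref.~\cite{mss}. We give the steps on which uniformity in $a$ and $b$ depends. Call $x$ \emph{correct} if $n$ agrees with a perfect crystal on $Q_2(x)$. A cube of side three determines that crystal, so correct sites at distance one carry the same label. There is a radius $R_0(d)$ such that $g=0$ on $Q_{R_0}(x)$ makes $x$ correct. Otherwise a limit of configurations would have $g\equiv0$ without being perfect. This compactness argument is that of Holszty\'nski and Slawny \cite{hs}.

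A contour $\gamma$ consists of a finite connected component of incorrect sites, the configuration on it, and a label $\omega(B)$ for each component $B$ of its complement. The label is well defined because the inner boundary $\partial B$ is connected and consists of correct sites \cite{fv}. Let $|\gamma|$ be the number of sites of $\gamma$, and $E(\gamma)$ the sum of $\varepsilon_x$ over them. The \emph{hull} of $\gamma$ consists of these sites and the bounded components $B$. It fits in a cube of side $|\gamma|$, and at most $C^m$ contours of size $m$ have a given site in their hull.

Filling each $B$ with its label gives a configuration whose only contour is $\gamma$. In it, every site of $\gamma$ is within distance $R_0$ of a site of $\gamma$ with $g\ne0$. Hence
\begin{equation}
E(\gamma)\ge\kappa\Delta|\gamma|,\qquad \kappa^{-1}=3d\,(2R_0+1)^d .
\label{peierls}
\end{equation}

For a finite set $A$ with connected complement, let $Z_\omega(A)$ be the sum of $e^{-\sum\varepsilon_x}$ over configurations equal to $\omega$ within distance three of $A^c$. The usual resummation over interiors writes $Z_\omega(A)$ as the partition function of a gas of contours with exterior label $\omega$. These lie at distance at least two from each other and from $A^c$, and have weights
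\begin{equation}
w(\gamma)=e^{-E(\gamma)}\prod_{B\ \rm bounded}\frac{Z_{\omega(B)}(B)}{Z_\omega(B)} .
\end{equation}
We show by induction on the diameter that, for large $\Delta$,
\begin{equation}
w(\gamma)\le e^{-E(\gamma)+|\gamma|}.
\label{stable}
\end{equation}
Suppose this holds for all diameters below that of $\gamma$. Only such contours occur in its interior. By (\ref{peierls}) their cluster expansion converges \cite{kp}, and the clusters through a given site have total absolute weight $o(1)$ as $\Delta\to\infty$, uniformly in the diameter.

Share the weight of each cluster equally among its sites. This gives a function of period three and size $o(1)$, whose sum over $B$ differs from $\ln Z_{\omega'}(B)$ by $o(1)|\partial B|$. Its mean $\varphi$ is the same for all labels $\omega'$, since they are related by lattice symmetries. Tiling $B$ by cubes of side three, we obtain
\begin{equation}
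\ln Z_{\omega'}(B)=\varphi|B|+o(1)|\partial B| .
\label{volume}
\end{equation}
The volume terms cancel in $w(\gamma)$, and $\sum_B|\partial B|\le3^d|\gamma|$. This proves (\ref{stable}). Equation~(\ref{volume}) then holds without restriction on the diameters, and $\varphi\ge0$ because $Z_\omega\ge1$.

Exponentially small contour weights have the following standard consequences \cite{zahradnik,bi}. The measures defined by $Z_\omega(A)$ converge on each local observable, uniformly in $A$ as its distance from $A^c$ grows. The limit $P_\omega$ is a state with the symmetries of $\omega$ and exponentially decaying truncated correlations. Almost surely each wrong site lies in the hull of an external contour. The probability that given distinct contours all occur as external contours is at most the product of their weights.

Call a contour \emph{elementary} if it is produced by one wrong site $x$. It then occupies $Q_2(x)$ and has weight $e^{-a}$ or $e^{-b}$. By (\ref{gap}), (\ref{peierls}) and (\ref{stable}), the other contours whose hull contains a given site have total weight at most
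\begin{equation}
\sum_{m\ge1}C^m e^{-\Delta\max(4/3,\,\kappa m)}=O(e^{-4\Delta/3}).
\label{rest}
\end{equation}
This gives the upper bound in (\ref{defects}), and shows that $n=\omega$ on $Q_2(x)$ with probability $1-O(e^{-\Delta})$. On that event, flipping $n_x$ multiplies the Gibbs weight by $e^{-a}$ or $e^{-b}$, which gives the lower bound.

It remains to exclude other periodic states, and here we follow Ref.~\cite{zahradnik}. Take such a state and condition on the configuration outside $Q_L(0)$. Let $\Gamma$ be the shell $Q_{L+1}(0)\setminus Q_{L-3}(0)$, together with the incorrect sites of $Q_{L+1}(0)$ connected to it through incorrect sites. Each component $B$ of $Q_{L+1}(0)\setminus\Gamma$ has a label. Given $\Gamma$, the configuration on it and the labels, the configuration in $B$ has the law defined by $Z_{\omega(B)}(B)$.

For $|\Gamma|=m$ there are at most $C^m$ choices of these data. The argument for (\ref{peierls}) applies to all but $O(L^{d-1})$ sites of $\Gamma$. By (\ref{volume}), the components $B$ contribute a factor of at most $\exp(\varphi|Q_{L+1}|+3^dm)$. The full partition function is at least $\exp(\varphi|Q_{L+1}|-C'L^{d-1})$, where $C'$ may depend on $a$ and $b$. To see this, empty the outermost layer of $Q_L(0)$ and use the configurations of $Z_\omega(Q_{L-3})$ inside it; this is allowed also for $b=\infty$. For large $\Delta$, and with a larger $C'$, we conclude that
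\begin{equation}
P(|\Gamma|=m)\le\exp(C'L^{d-1}-m).
\end{equation}

The mean size of $\Gamma$ is thus $O(L^{d-1})$. Now average a local observable over its translates in $Q_L(0)$ by a common period lattice of the state and the crystals. The expected fraction of translates within any fixed distance of $\Gamma$ tends to zero. As that distance grows, the conditional expectation of each remaining translate approaches its value in $P_{\omega(B)}$. Along a subsequence the expected volume fractions of the $q$ labels converge, and the state is the corresponding mixture of the $P_\omega$. This completes the proof of (I).

The order parameter can now be identified. Consider
\begin{equation}
\Psi_\sigma=\lim_{L\to\infty}\frac1{|Q_L|}\sum_{x\in Q_L(0)}n_x\,e^{2\pi i\,\sigma\cdot x/3}.
\end{equation}
In $P_\omega$ this equals, almost surely, the Fourier coefficient of the mean density. By (\ref{defects}) and symmetry, $|\Psi_\sigma|=\frac13+O(e^{-\Delta})$ along the stacking direction, and $\Psi_\sigma=0$ along the other diagonals. In region (II) the unique state is translation invariant and mixing, so every $\Psi_\sigma$ vanishes. The density of defects has no such property. For finite $V_0$ and $T>0$ every local pattern has positive probability, so particles with too many and too few neighbors occur in every phase, including at the apex of the phase diagram.

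From here on $V_0$ is finite and states are translation invariant. Equation~(\ref{defects}) gives the equation of state of the crystal,
\begin{equation}
\rho=\tfrac23-\tfrac23e^{-a}+\tfrac13e^{-b}+O(e^{-4\Delta/3}).
\label{eos}
\end{equation}
Enlarge $\Delta_0$ so that the last term is below $e^{-\Delta}/10$, and take $T$ so low that $a+b=3d\beta V_0\ge2\Delta_0+\ln10$. Then $\rho-\frac23\le-e^{-\Delta_0}/6$ at $a=\Delta_0$, and $\rho-\frac23\ge e^{-\Delta_0}/6$ at $b=\Delta_0$. The density increases with $\mu$, by convexity of the pressure. Every state with $|\rho-\frac23|<e^{-\Delta_0}/6$ is therefore crystalline. This density interval does not shrink as $T\to0$.

At $\rho=\frac23$, Eq.~(\ref{eos}) gives $|2e^{-a}-e^{-b}|\le0.3\,e^{-\Delta}$. This forces $b<a$ with $a-b$ bounded, and then $a-b=\ln2+O(e^{-\Delta/3})$. Thus
\begin{equation}
\mu=\tfrac32dV_0+\tfrac12T\ln2+O(Te^{-d\beta V_0/2}).
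\label{line}
\end{equation}
On this line vacancies and interstitials balance without vanishing. Each has density asymptotic to $\frac{\sqrt2}{3}e^{-3d\beta V_0/2}$.

We turn to the dynamics, for $d\ge3$. Each particle attempts a jump to each neighboring site at unit rate. The jump is accepted with the Metropolis probability if that site is empty. For a tagged particle with displacement $X_t$, let $D=\lim_{t\to\infty}\langle|X_t|^2\rangle/(2dt)$. Spohn \cite{spohn} proved positivity of $D$ for reversible lattice gases with non-degenerate rates. The anomaly concerns the size of $D$, and for this we need bounds that remain sharp as $T\to0$.

\textbf{(III)} \emph{There are $\delta=\delta(d)>0$ and $\Delta_0=\Delta_0(d)$ such that, at every temperature,}
\begin{equation}
D\asymp1-\rho\qquad\text{\emph{if} }\rho\le\delta\text{ \emph{or} }\rho\ge1-\delta,
\label{Dfluid}
\end{equation}
\emph{while for $\Delta\ge\Delta_0$}
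\begin{equation}
C^{-1}e^{-a}\le D\le C\big(e^{-a}+e^{-4\Delta/3}\big).
\label{Dcrystal}
\end{equation}
\emph{In particular, by (\ref{line}), $D\asymp e^{-3d\beta V_0/2}$ at $\rho=\frac23$ and low temperature.}

\begin{table}
\caption{The cubic lattice with $c=3$ at low temperature. The last column holds up to factors independent of $T$ and $V_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Density & Phases & $D$\\ \hline
Gas & $\rho\le\delta$ & 1 & $1$\\
Crystal & $\rho=2/3$ & 12 & $e^{-9\beta V_0/2}$\\
Remelted fluid & $\rho\ge1-\delta$ & 1 & $1-\rho$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Along a low temperature isotherm $D$ therefore falls, rises and falls again (Table~\ref{tab}). On the cubic lattice, compression from $\rho=\frac23$ to $\rho=1-\delta$ increases it by a factor of order $e^{9\beta V_0/2}$.

We can also follow the paths used in Ref.~\cite{mcld}, on which $T$ is lowered at fixed large $a=\beta\mu$. Then $b$ increases from $-a$ to $\infty$. By (\ref{fluid}) and (\ref{Dfluid}), $D\asymp e^b$ for $b\le\ln\delta$, so $D$ grows from order $e^{-a}$ to order one. By (\ref{Dcrystal}) it has returned to order $e^{-a}$ once $b\ge3a/4$. The same bounds confine its largest values to $b=O(1)$. There is thus a peak of relative height $\asymp e^{\beta\mu}$, located at $T=3dV_0/[\beta\mu+O(1)]$.

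To prove (III) we use the variational formula for a reversible lattice gas \cite{spohn,demasi}. For a unit vector $e$,
\begin{gather}
\lim_{t\to\infty}\frac{\langle(e\cdot X_t)^2\rangle}{2t}=\inf_F\mathcal E(F),\label{var}\\
\mathcal E(F)=\frac1{2\rho}\Big\langle n_0\sum_jk_j(n)\big[F(n^j,x^j)-F(n,0)\big]^2\Big\rangle .\nonumber
\end{gather}
Here $j$ runs over bonds, $k_j$ is the rate of a jump across $j$, and $(n^j,x^j)$ are the configuration and the position of the tag after that jump. The infimum is over $F(n,x)=e\cdot x+h(\tau_xn)$, with $h$ a local function and $\tau_xn$ the configuration seen from $x$.

The choice $h=0$ bounds $D$ by the mean jump rate of a particle, divided by $2d$. This gives $D\le\min\{1,(1-\rho)/\rho\}$, and hence the upper bound in (\ref{Dfluid}). In $P_\omega$ there are two kinds of bond. If both ends lie in full levels, a jump needs a vacancy, so its mean rate is $O(e^{-a}+e^{-4\Delta/3})$ by (\ref{defects}). If one end lies in an empty level, a jump needs the two ends to be both right or both wrong. By detailed balance these two cases contribute equally. Two neighboring wrong sites cannot both come from elementary external contours, so by (\ref{rest}) the mean rate is $O(e^{-4\Delta/3})$. This proves the upper bound in (\ref{Dcrystal}).

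For the lower bounds we let a single defect carry the tagged particle, as in Refs.~\cite{spohn,tb}. To avoid all energy barriers we steer it around every other defect. The three regimes can be treated together. Let the reference configuration $\omega$ be empty in the gas, full in the dense fluid, and perfect in the crystal, and put $z=e^a$, $e^b$ and $e^{-a}$ respectively. Let $P'$ be the state $P$ itself in the fluids. In the crystal let $P'=P_\omega$, with $\omega$ chosen so that $P\ge P_\omega/q$, as (I) permits. Write $n^v$ for $n$ flipped at the site $v$.

In the fluids let $\mathcal G$ be the square lattice in the first two coordinates, with periods $t_1=e_1$ and $t_2=e_2$. In the crystal we may assume that $\sigma=(1,\dots,1)$ and that levels $0$ and $1$ are full. Let $\mathcal G$ then be the part of these two levels lying in the span of $e_1,e_2,e_3$. It is a honeycomb lattice, with periods $t_1=e_1-e_3$ and $t_2=e_2-e_3$. Put $s=0$ in the gas and $s=e_1$ otherwise.

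For $i=1,2$ there is a finite sequence of jumps from $\omega^0$ with the tag at $s$ to $\omega^{t_i}$ with the tag at $s+t_i$, passing only through configurations $\omega^v$ with $v\in\mathcal G$. In the gas this is a single jump. In the other cases it exists because $\mathcal G$ stays connected when one vertex is removed. The vacancy can therefore go round the tagged particle and draw it along any edge.

Choose $r$ so that $Q_r(0)$ contains all sites within distance two of those visited. Call a point $y$ of the lattice $\mathcal L=\mathbb Zt_1+\mathbb Zt_2$ \emph{blocked} if $Q_r(y)$ contains a wrong site. If $y$ is not blocked, both sequences can be performed at $y$ in the background $n$. Each configuration $n^v$ that is visited has $z$ times the Gibbs weight of $n$, so every jump has rate one.

Blocked points form small clusters. To show this, cover the wrong sites by objects. In the fluids these are the wrong sites themselves, of size $m=1$ and weight $z$. In the crystal they are the hulls of the external contours, of size $m=|\gamma|$ and weight $w(\gamma)$. In all cases the probability that given distinct objects occur is at most the product of their weights.

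Suppose a chain of wrong sites, with steps of length at most $R$, leads from $x$ to distance $l$. Then there is a sequence of distinct objects with $\sum(m+R)\ge l$, the first containing $x$ and each of the others within distance $R$ of its predecessor. This has probability at most $e^{-l}\sum_{k\ge1}\theta^k$, where
\begin{equation}
\theta=\sup_x\sum_{\text{objects}\,\ni\,x}(\text{weight})\,(m+2R)^d\,e^{m+R}.
\end{equation}
We fix $R=2r+2$. By (\ref{fluid}), (\ref{peierls}) and (\ref{stable}), $\theta\le\frac12$ when $\delta$ is small and $\Delta_0$ is large.

Now regard $\mathcal L$ as a square lattice, and link two of its faces when they share a blocked corner. A chain of linked faces gives a chain of wrong sites as above. The diameter of the cluster of a given face therefore has a uniform exponential tail. For a face $p$, let $p_2$ be its coordinate along $t_2$, and let $\psi(p)$ be the largest such coordinate in its cluster. On the edge from $y$ to $y+t_i$ define a flow
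\begin{equation}
J_i(y)=\psi(\text{left face})-\psi(\text{right face}).
\end{equation}
This flow has no divergence, and it vanishes on each edge with a blocked end. Moreover $\psi(p)-p_2$ is stationary, with second moment at most $C$. Denoting averages in $P'$ by a prime, we have $\langle J_1\rangle'=1$, $\langle J_2\rangle'=0$ and $\langle J_i^2\rangle'\le C$.

Take $e=e_1$ and any $F$ in (\ref{var}), and set $\Phi(y)=F(n^y,y+s)$. This is $e_1\cdot y$ plus a bounded stationary function. The latter drops out on summation by parts against $J$, leaving
\begin{equation}
\sum_{i=1,2}\big\langle J_i(0)\,[\Phi(t_i)-\Phi(0)]\big\rangle'=e_1\cdot t_1=1 .
\end{equation}
The integrand vanishes when $0$ is blocked. Otherwise $\Phi(t_i)-\Phi(0)$ is the sum of the increments of $F$ over a fixed number of jumps of rate one. By the Cauchy--Schwarz inequality,
\begin{equation}
1\le C\sum_{\rm jumps}\big\langle\mathbf 1_{\{0\ \text{not blocked}\}}\,(\text{increment of }F)^2\big\rangle' .
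\end{equation}
In each term change variables from $n$ to the configuration $n^v$ before the jump, which gives a factor $z^{-1}$. Using $P'\le qP$ and translation invariance, the term is at most $2q\rho\,\mathcal E(F)/z$. Hence $D\ge z/(C\rho)$. By (\ref{fluid}), $z\ge\rho$ in the gas and $z\ge1-\rho$ in the dense fluid, while $z=e^{-a}$ in the crystal. This proves (III).

The bounds also distinguish the two kinds of defect. At a fixed density slightly below $\frac23$, Eqs.~(\ref{eos}) and (\ref{Dcrystal}) give $D\asymp\frac23-\rho$ as $T\to0$. Slightly above it they give $\limsup_{T\to0}D\le C(\rho-\frac23)^{4/3}$. Fast excess particles were proposed in Ref.~\cite{mcld} to explain the peak in the fluid. Within the crystal, excess particles make no contribution linear in their concentration, and at $\rho\le\frac23$ the order of $D$ is set by vacancies moving in the double layers.

The overall picture found in simulation is thus a property of the infinite system: a true crystal lies between two fluids, and at low temperature the denser fluid can be far more mobile than the crystal. Our constants $\Delta_0$ and $\delta$ have not been evaluated, and we do not claim that they cover the parameters simulated in Ref.~\cite{mcld}. Nor have we proved that the transitions are of first order, or determined the nature of the apex. At low temperature these transitions lie in the strip $-\ln(K-1)\le\Delta\le\Delta_0$, where neither expansion is known to converge, and a different method will be needed to describe them.

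\end{document}
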